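\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title[Genus eleven]{Rationality of moduli spaces of pointed K3 surfaces and curves of genus eleven}
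\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF_{11,n}$ and $\cM_{11,n}$ be the moduli spaces of polarized K3 surfaces and of curves of genus $11$ with $n\ge 1$ marked points. We prove that each of them is rational if and only if $n\le 8$ (Theorem \ref{tMain}). In particular the universal K3 surface and the universal curve of genus $11$ are rational. For small $n$ the proof rests on explicit equations for the triple projection of a general K3 surface of genus $11$ (Theorem \ref{tNormal}).
\end{abstract}
\maketitle

\section{Introduction}

It is a classical problem to decide which of the moduli spaces $\cM_{g,n}$ of pointed curves, and $\cF_{g,n}$ of pointed polarized K3 surfaces, are rational. For pointed curves there are rationality results in genus at most $6$ \cite{CaFo}, \cite{BCF}. Very recently $\cM_g$ was shown to be stably rational for $g\le 10$ in \cite{SR}, where stable rationality of some pointed spaces is also announced. The universal K3 surface $\cF_{g,1}$ is known to be rational in some genera, for instance $14$ \cite{FaVe} and $8$ \cite{DiT}.

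In genus $11$ the two problems are linked, because a general curve lies on exactly one K3 surface \cite{Mu96}. Farkas and Verra proved that $\cF_{11,1}$ is unirational \cite[Theorem 5.1]{FaVe}. Barros \cite{Ba} proved that $\cF_{11,n}$ and $\cM_{11,n}$ are unirational for $n\le 6$, that $\cF_{11,7}$ is uniruled, and that $\cF_{11,n}$ has non-negative Kodaira dimension for $n\ge 9$; see also \cite{BaMu}, \cite{Ma}. These results leave open the unirationality for $n=7,8$, even the uniruledness of $\cF_{11,8}$, and the rationality for every $n\le 8$. We settle these questions: \emph{both $\cF_{11,n}$ and $\cM_{11,n}$ are rational for $1\le n\le 8$}, cf.\ Theorem \ref{tMain}. By Barros's result the range is sharp.

Barros studied pointed K3 surfaces through their nodal hyperplane sections. We allow points of any multiplicity (Corollary \ref{cMult}). The sections with a quadruple point at the first marked point form a pencil of curves of genus $5$, exactly three of which are trigonal. This leads to a normal form for the surface, unique up to an extension of $\GL_2$ by a vector group (Theorem \ref{tNormal}), and up to three further points can be added by solving linear equations. For $n=5,6,7$ we use Mukai's models in genus $8$ and $9$. For $n=8$ we use self-associated sets of points in $\PP^8$. The reconstruction of canonical curves from such sets is the subject of \cite{SA}, on which \cite{SR} draws. We claim no novelty for the statement of this kind that we need (Lemma \ref{lUnique}), but we include a proof.

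All our models depend on a marked point, and we prove nothing about the rationality of $\cF_{11}$ or $\cM_{11}$ themselves.

\section{Preliminaries}

The ground field is $\CC$, the sign $\approx$ denotes birational equivalence, and $\PP(V)$ is the space of lines in $V$. We abbreviate $\cF_{11,n}$ to $\cF_n$; it has dimension $19+2n$. The following results will be used.

\begin{itemize}
\item[(A)] Quotients are taken birationally. Given an equivariant rational map $X\dashrightarrow G/G'$, we have $X/G\approx X'/G'$, where $X'$ is the fibre over the base point. If $G$ acts generically freely on $B$, every equivariant vector bundle on $B$ has a basis of invariant sections over a dense open set (the no-name lemma \cite{BoKa}). Symmetric powers of rational varieties are rational \cite{Mat}, and so are quotients of representations of finite abelian groups (Fischer). The group $\PGL_2$ acts generically freely on pairs of $2\times 2$ matrices, with rational quotient.

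\item[(B)] Let $T=\CC^2$, and let $\GL(T)$ act on $B$ through a generically free action of $\PGL(T)$. An equivariant bundle has \emph{weight} $w$ if a scalar $\lambda$ acts on it by $\lambda^w$.

\begin{lemma}\label{lWeight}
Over a dense invariant open subset of $B$, two bundles of the same weight and rank are equivariantly isomorphic, and an invariant subbundle of a bundle of given weight has an invariant complement.
\end{lemma}
\begin{proof}
Homomorphisms between bundles of the same weight form a $\PGL(T)$-bundle, which has a basis of invariant sections. A general linear combination of these is generically an isomorphism if the ranks agree. In the same way a general invariant homomorphism from the quotient bundle to the whole bundle has a complement as its image.
\end{proof}

\item[(C)] Let $\cF^\circ\subset\cF_{11}$ be a dense open set of surfaces $(S,H)$ without automorphisms such that $H$ is very ample, all members of $|H|$ are integral, and $H^1(S,T_S(-H))=0$. For the last condition see \cite[\S5]{Be}. Let $\cK\to\cF^\circ$ be the $\PP^{11}$-bundle of pairs $(S,C)$ with $C\in|H|$. The map $\cK\dashrightarrow\cM_{11}$ is birational \cite{Mu96}.

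\item[(D)] A general curve of genus $8$ is a linear section of $X_8=\mathrm{Gr}(2,6)\subset\PP^{14}$, and a general curve of genus $9$ is a linear section of $X_9=\mathrm{LG}(3,6)\subset\PP^{13}$. The embedding is unique up to $G_8=\PGL_6$ and $G_9=\mathrm{PSp}_6$ respectively \cite{Mu93}, \cite{Mu10}. Since $g$ general points of $X_g$ span a general $\PP^{g-1}$, we get $\cM_{g,g}\approx X_g^{\,g}/G_g$ for $g=8,9$, compatibly with permutations of the points.

\item[(E)] Let $C$ be an integral Gorenstein curve of arithmetic genus $5$. Its canonical map is either a double cover of a rational normal quartic or an embedding with arithmetically Gorenstein image \cite{KlMa}. In the latter case $C$ lies on three independent quadrics. By the structure theorem of \cite{BuEi}, either $C$ is their complete intersection, or its ideal is generated by five Pfaffians, three quadrics and two cubics. We then call $C$ \emph{trigonal}. Its quadrics are the $2\times2$ minors of a $2\times 3$ matrix of linear forms, whose rows are a basis of their linear syzygies. The three entries of a nonzero linear syzygy are linearly independent, since $C$ lies on no reducible quadric. Quadrics and linear syzygies of a hyperplane section lift uniquely to $C$.

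\item[(F)] Let $I$ be the ideal and $A$ the homogeneous coordinate ring of a general canonical curve of genus $10$. Then $I$ is generated by quadrics, and the Wahl map is surjective \cite{CHM}. By \cite[Corollaries 1.6 and 5.7]{Wa}, $(T^1_A)_{-1}=0$ and $(T^2_A)_{-2}=0$. That is, $\Hom(I,A)_{-1}$ is spanned by the ten partial derivatives, and $\mathrm{Ext}^1_A(I/I^2,A)_{-2}=0$.
\end{itemize}

\section{Singular curves on K3 surfaces of genus eleven}

Let $\mathfrak M$ be the stack of integral projective curves of arithmetic genus $11$ with planar singularities. It is smooth of dimension $30$, the smooth curves are dense in it, and the deformations of a curve map smoothly onto the product of the deformation spaces of its singular points; see \cite{Se} for this deformation theory. For nodal curves the results of this section are due to Barros \cite[Theorems 0.3 and 0.4]{Ba}.

\begin{proposition}\label{pOpen}
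The morphism $\cK\to\mathfrak M$ is an open immersion.
\end{proposition}
\begin{proof}
Let $(S,C)\in\cK$. From $H^0(T_S)=H^1(T_S(-C))=0$ we see that $H^0(T_S|_C)=0$ and that $H^1(T_S)\to H^1(T_S|_C)$ is injective. In particular $C$ has no infinitesimal automorphisms. Suppose a first order deformation of $(S,C)$ deforms the abstract curve $C$ trivially. Its class in $H^1(T_S)$ maps to zero in $H^1(T_S|_C)$, so $S$ is deformed trivially. The deformation then comes from $H^0(T_S|_C)=0$. Since $\dim\cK=30$, the morphism is \'etale.

The scheme $\cK\times_{\mathfrak M}\cK$ of isomorphisms between fibres is separated, so its diagonal is closed. It is \'etale over $\cK$, and by (C) it coincides with the diagonal over a dense open subset of $\cK$. Hence it is the diagonal. An \'etale monomorphism is an open immersion.
\end{proof}

For positive integers $\bm=(m_1,\dots,m_n)$, $n\ge1$, put $c(\bm)=\sum m_i(m_i+1)/2$. Let $\cS(\bm)$ be the moduli space of curves in $\mathfrak M$ with $n$ labelled points, which are ordinary points of multiplicities $m_i$, and with no other singularities. Such a curve is built from its normalization, the preimages of the points, and for each point two jets of functions generating the local ring. So $\cS(\bm)$ is irreducible, and these data are general at its general point.

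\begin{corollary}\label{cMult}
For general $(S,H,x_1,\dots,x_n)\in\cF_n$, the sections of $H$ vanishing to order at least $m_i$ at $x_i$ form a space of dimension $\max(12-c(\bm),0)$. If $c(\bm)\le 11$, then
\[
\cF_n\times\PP^{11-c(\bm)}\approx\cS(\bm).
\]
In particular $\cM_{11,n}\approx\cF_n\times\PP^{11-n}$ for $1\le n\le 11$.
\end{corollary}
\begin{proof}
Let $\cK(\bm)$ be the space of $(S,C,x_1,\dots,x_n)$ with distinct $x_i$ and $\mathrm{mult}_{x_i}C\ge m_i$. By Proposition \ref{pOpen}, $\cK$ deforms the singularities of each $C$ versally and independently. Therefore $\cK(\bm)$ is empty or of pure dimension $30+2n-c(\bm)$, and on a dense open subset the $x_i$ are ordinary $m_i$-fold points and there are no other singularities. This subset is open in $\cS(\bm)$, again by Proposition \ref{pOpen}.

The fibres of $\cK(\bm)\to\cF_n$ are projective spaces of dimension at least $11-c(\bm)$, and a dimension count gives the first assertion. As $n\ge1$, we can rigidify $H$ along $x_1$ and obtain a line bundle on the universal surface. So $\cK(\bm)$ is generically the projectivization of a vector bundle on $\cF_n$.
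\end{proof}

\section{Equations for the triple projection}

Put $T=\CC^2$, $R=\Sym^2T^*$ and $U=\Sym^3T^*$. Let $E\subset\PP^3=\PP(U^*)$ be the twisted cubic of the points $[e^3]$, $e\in T$. For a set $y=\{y_1,\dots,y_4\}\subset\PP^3$ let $Q_y$ be the space of quadrics through $y$, and put
\[
\Lambda_y=\{f\in\Sym^4T^*\mid f\cdot R\subset Q_y|_E\}.
\]

\begin{lemma}\label{lFour}
For general $y$ the following hold.
\begin{itemize}
\item[(a)] Restriction to $E$ is injective on $Q_y$, and $\dim\Lambda_y=2$. For $f\in\Lambda_y$ and $r\in R$ we write $q_f(r)\in Q_y$ for the quadric restricting to $fr$.
\item[(b)] For suitable representatives of the $y_k$ there are pairwise independent $e_1,\dots,e_4\in T$ with $\sum y_k^2=\sum(e_i^3)^2$ in $\Sym^2U^*$.
\item[(c)] There are exactly three points $[f]\in\PP(\Lambda_y)$ such that $q_f(r)$ is singular at $y_1$ for some $r\ne0$.
\end{itemize}
\end{lemma}
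\begin{proof}
We have $\Sym^2U^*=\Sym^6T\oplus\Sym^2T$, where the first summand is the annihilator of the quadrics containing $E$. Suppose that the $y_k$ are independent and that restriction is injective on $Q_y$. Then there is a nonzero combination $\varphi=\sum w_ky_k^2$ in $\Sym^6T$, unique up to a scalar, and $Q_y|_E=\varphi^\perp$. If all $w_k\neq0$, the sextic $\varphi$ has catalecticant rank $4$. By Sylvester's theorem its apolar quartics, which form $\Lambda_y$, are a base point free pencil, and each reduced member expresses $\varphi$ as a sum of four sixth powers. This gives (a) and (b). The points in (c) are the zeros of the cubic form
\[
\pi(f)=\det\bigl(R\to T^*_{y_1}\PP^3,\ r\mapsto dq_f(r)\bigr).
\]
The assumptions just made are open, and so is the condition that $\pi$ have three distinct zeros. Thus one example suffices.

Let $G\subset\mathrm{SL}(T)$ be the binary tetrahedral group, generated by the quaternions $\mathbf i,\mathbf j,\mathbf k$ and $\gamma=(1+\mathbf i+\mathbf j+\mathbf k)/2$. Let $e,e'$ be eigenvectors of $\gamma$; then $\gamma$ acts on $e^3$ and $e'^3$ by $-1$. For general $\tau\in\CC$ put
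\[
y_h=h(e^3+\tau e'^3),\qquad h\in\{1,\mathbf i,\mathbf j,\mathbf k\}.
\]
These vectors are independent, as they are so for $\tau=0$, and $G$ permutes them up to sign. The quadrics containing $E$ form an irreducible $G$-module and $y_1\notin E$, so restriction is injective on $Q_y$. The $G$-invariants of $\Sym^2U^*$ form a line in $\Sym^6T$. Hence $\sum y_h^2$, $\sum(he)^6$ and $\sum(he')^6$ are proportional, and our assumptions hold. Moreover $\Lambda_y$ is spanned by the quartics $f_0$ and $f_\infty$ vanishing on the tetrahedra $\{he\}$ and $\{he'\}$. In coordinates $z,w$ dual to $e,e'$ they have the form $w(z^3+cw^3)$ and $z(z^3+c'w^3)$. So $\gamma$ acts on $\PP(\Lambda_y)$ with order $3$ and fixed points $[f_0],[f_\infty]$. It preserves the divisor of $\pi$, so it remains to show that $\pi(f_0)$ and $\pi(f_\infty)$ are nonzero. By symmetry we treat $f_0$.

The $(-1)$-eigenspace of $\gamma$ is spanned by $y_1$ and $y_{\mathbf i}+y_{\mathbf j}+y_{\mathbf k}$. Therefore $e^3=(\mu+\nu(\mathbf i+\mathbf j+\mathbf k))y_1$. The ratio $\nu/\mu$ vanishes only for $\tau=0$, so it is general. In the coordinates $X_h$ dual to the $y_h$, the four vectors $he^3$ form the matrix of right multiplication by $\mu+\nu(\mathbf i+\mathbf j+\mathbf k)$. Its entrywise reciprocal is the matrix of right multiplication by $\mu^{-1}+\nu^{-1}(\mathbf i+\mathbf j+\mathbf k)$, which has determinant $(\mu^{-2}+3\nu^{-2})^2\neq0$. A quadric through $y$ singular at $y_1$ is $X_{\mathbf i}X_{\mathbf j}X_{\mathbf k}$ times a linear combination of $X_{\mathbf i}^{-1},X_{\mathbf j}^{-1},X_{\mathbf k}^{-1}$. So it cannot vanish at all four points $he^3$ unless it is zero. But every $q_{f_0}(r)$ vanishes at these points.
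\end{proof}

Now let $(S,H,x)\in\cF_1$ be general, and choose an isomorphism $T_xS\simeq T$. Let $\Sigma$ be the blow-up of $S$ at $x$, with exceptional curve $E$. By Corollary \ref{cMult} the spaces
\[
W=H^0(H-3E),\qquad \Lambda=H^0(H-4E),\qquad H^0(H-5E)
\]
have dimensions $6$, $2$ and $0$. Taking leading terms at $x$ identifies $W/\Lambda$ with $U$ and embeds $\Lambda$ in $\Sym^4T^*$, canonically up to a common scalar. The \emph{triple projection} $\psi\colon\Sigma\to\PP^5=\PP(W^*)$ maps $E$ onto the twisted cubic in $\PP^3=\PP(U^*)$.

For $0\neq s\in\Lambda$ let $C_s\in|H-4E|$ be the corresponding curve. It does not contain $E$, so it is an integral Gorenstein curve of arithmetic genus $5$. By adjunction $W/s=H^0(\omega_{C_s})$, and $\psi$ restricts to the canonical map of $C_s$.

\begin{lemma}\label{lPencil}
The base scheme of the pencil consists of four reduced points, whose image $y\subset\PP^3$ is a general set of four points. We have $\Lambda=\Lambda_y$. Every $C_s$ is embedded by $\psi$, and the quadrics through its hyperplane section $C_s\cap\PP^3$ are the $q_s(r)$, $r\in R$. Exactly three of the $C_s$ are trigonal.
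\end{lemma}
\begin{proof}
Let $C=C_s$ be general, and write $C\cap E=p_1+\dots+p_4$. By Corollary \ref{cMult} with $\bm=(4)$, the pointed curve $(C,p_i)$ is general. The images $e_i\in T$ of tangent vectors at the $p_i$ are general too, independently of $(C,p_i)$. A second element of $\Lambda$ induces the differential $\omega$ vanishing at the $p_i$. Its other four zeros are simple and distinct from the $p_i$, and they form the base scheme.

Apply the residue theorem to $\eta^2/\omega$ for $\eta\in H^0(\omega_C)/\omega=U$. If $\varepsilon_i,y_k\in U^*$ are suitably normalized evaluations at the eight zeros of $\omega$, we get $\sum\varepsilon_i^2=\sum y_k^2$. So $y_k=\sum g_{ki}\varepsilon_i$ with $g\in\mathrm O_4$. A general $g$ occurs. Indeed, the eight points are then a complete intersection of three quadrics (a Cayley octad, see \cite{DoOr}), hence a hyperplane section of a smooth canonical curve.

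Let $\Omega$ be a holomorphic $2$-form on $S$ and $[\,,\,]$ an area form on $T$. A section $h\in W$ induces the differential $\Res(h\Omega/s)$, and the leading term of $s$ is proportional to $\prod[e_j,\cdot\,]$. Hence, up to a common factor,
\[
\varepsilon_i=e_i^3\Big/\prod_{j\neq i}[e_j,e_i].
\]
Replacing the $e_i$ by $\lambda_ie_i$ multiplies $\varepsilon_i$ by $\lambda_i/(\lambda_1\lambda_2\lambda_3\lambda_4)$. So, up to a common factor, the $\varepsilon_i$ are the cubes of four general vectors. Lemma \ref{lFour}(b) now shows that $y$ is general.

Let $s\neq0$ be arbitrary. The hyperplane $\PP^3$ cuts out on $C_s$ the base scheme together with $C_s\cap E$. The $y_k$ are distinct and do not lie on $E$, so the fibre of $\psi|_{C_s}$ over $y_1$ is one reduced point. By (E), $C_s$ is embedded. The three quadrics through $C_s\cap\PP^3$ lie in $Q_y$ and restrict to multiples of $s$ on $E$. By Lemma \ref{lFour}(a) they restrict to all of $s\cdot R$, and $\Lambda=\Lambda_y$.

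If $C_s$ is a complete intersection, these quadrics meet transversally at $y_1$. If it is trigonal, they are the minors of a $2\times3$ matrix, so their zero locus has positive dimension at $y_1$ and one of them is singular there. We conclude by Lemma \ref{lFour}(c).
\end{proof}

Let $Y\subset\Sym^4\PP^3$ be a dense invariant open set of such $y$, which we shrink when necessary. It is rational of dimension $12$. The group $\PGL(T)$ acts generically freely on it. In fact a nontrivial element has a fixed locus of dimension at most $1$ in $\PP^3$, so it preserves a family of quadruples of dimension at most $6$, and $6+3<12$.

We identify $\Lambda_y^*$ with $\Lambda_y$ and suppress the resulting twist by $\det\Lambda_y^*$. Each $u\in\Lambda_y^*$ then gives a quadratic map $q_u\colon U^*\to R^*$. Let $\ell_1,\ell_2,\ell_3\subset\Lambda_y^*$ be the lines corresponding to the trigonal curves. Let $Z_i\subset R\otimes U$ be the two-dimensional space of linear syzygies of $q_u$ for $u\in\ell_i$. If $\sigma,\sigma'$ is a basis of $Z_i$, then $q_u=\kappa\,\sigma\times\sigma'$ for a scalar $\kappa$, where $\times\colon\bigwedge^2R\simeq R^*$ is the cross product. The spaces
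\[
\cA_y=\bigoplus_{i=1}^3\Hom(Z_i\otimes\ell_i,R)
\]
form an equivariant vector bundle $\cA$ of rank $18$ on $Y$. Its weight is $5-4-2=-1$.

\begin{definition}
A cubic map $\Phi\colon U^*\oplus\Lambda_y^*\to R^*$ is \emph{admissible} if it has the form
\[
\Phi(\xi,u)=q_u(\xi)+a_u(\xi)+b(u),
\]
with $a$ linear in $\xi$ and quadratic in $u$, and if there is $A\in\cA_y$ such that for $0\ne u\in\ell_i$ and $\sigma,\sigma',\kappa$ as above
\[
\Phi(\xi,u)=\kappa\,\bigl(\sigma(\xi)+A_i(\sigma\otimes u)\bigr)\times\bigl(\sigma'(\xi)+A_i(\sigma'\otimes u)\bigr).
\]
We write $\cP$ for the space of pairs $(y,\Phi)$ with $\Phi$ admissible.
\end{definition}

The element $A$ is unique, because the components of $q_u$ are linearly independent. Conversely $A$ determines $a$, and it determines $b$ on the three lines $\ell_i$. So $\cP$ is an affine bundle of rank $3$ over $\cA$, of dimension $33$. Choose a coordinate $u=(1,t)$ in which the $\ell_i$ are finite points $t_i$. Lagrange interpolation gives
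\begin{equation}\label{eNormal}
\frac{\Phi(\xi,t)}{\prod(t-t_i)}=\beta+\sum_{i=1}^3\kappa_i\,\frac{(\sigma_i(\xi)+\alpha_i)\times(\sigma_i'(\xi)+\alpha_i')}{t-t_i}.
\end{equation}
Here the bases $\sigma_i,\sigma_i'$ of $Z_i$ and the scalars $\kappa_i\ne0$ depend only on $y$, while $\alpha_i,\alpha_i'\in R$ and $\beta\in R^*$ are free parameters.

Besides $\GL(T)$, the bundle of vector groups $N_y=\Hom(\Lambda_y^*,U^*)$ acts on $\cP$, by the substitutions $\xi\mapsto\xi+c(u)$. It acts on $\cA$ by translations, adding $\sigma(c(u))$ to $A_i(\sigma\otimes u)$.

\begin{theorem}\label{tNormal}
Let $\widehat\cF_1$ be the space of general $(S,H,x)\in\cF_1$ with an isomorphism $T_xS\simeq T$ and a splitting $W=U\oplus\Lambda$. There is a birational map $\widehat\cF_1\dashrightarrow\cP$, compatible with $\GL(T)$ and $N$, such that $\Phi=0$ defines $\psi(\Sigma)$ outside the three hyperplanes $U^*\oplus\ell_i$.
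\end{theorem}
\begin{proof}
For $u\neq0$ the affine space $U^*\times\{u\}$ is a chart of the hyperplane spanned by one of the curves $C_s$. By (E) and Lemma \ref{lPencil} there is a unique polynomial map $\Phi(\cdot,u)$ of degree $2$ with leading part $q_u$ that vanishes on $C_s$. It depends regularly on $u\neq 0$, since the quadrics through the $C_s$ form a vector bundle. By uniqueness it is homogeneous of degree $3$ in $(\xi,u)$. So $\Phi$ is a cubic map of the required form. It is admissible by (E), and it cuts out the members that are not trigonal.

Thus $\Phi$ determines the surface $\psi(\Sigma)$, which is birational to $S$, and the pencil on it. Hence it determines $(S,H,x)$, and the isomorphism $W\simeq U\oplus\Lambda_y$ up to a scalar. This gives back the splitting. It also gives back $T_xS\simeq T$, since only the identity of $\GL(T)$ acts by one and the same scalar on $U$ and on $\Lambda_y$. Our map is therefore injective, and $\dim\widehat\cF_1=21+4+8=33=\dim\cP$.
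\end{proof}

\section{Rationality for at most four points}

By Theorem \ref{tNormal}, $\cF_n$ is birational to the quotient by $N$ and $\GL(T)$ of the irreducible variety $\widehat\cF_n$ of tuples $(y,\Phi,z_2,\dots,z_n)$. Here $(y,\Phi)\in\cP$ is general, and the $z_j\in\PP^5$ are solutions of $\Phi(z_j)=0$ outside the three special hyperplanes.

\begin{proposition}\label{pOneTwo}
The spaces $\cF_1$ and $\cF_2$ are rational.
\end{proposition}
\begin{proof}
A vector group acting by translations is divided out by passing to a quotient bundle, as in \cite[Lemma 2.1]{BBB}. The map $N_y\to\cA_y$ is injective. Indeed, if $c$ is in its kernel, the substitution does not change $a$, so $c(u)$ is a singular point of all components of $q_u$. For general $u$ these cut out eight reduced points, so $c=0$.

By Lemma \ref{lWeight}, $N$ has an invariant complement $\cA'\simeq Y\times(T^*)^5$ in $\cA$. The restriction of $\cP$ to $\cA'$ meets each $N$-orbit once. We remove $\GL(T)$ by requiring that the first two of the five covectors be the standard basis. Then $\cF_1$ is birational to an affine bundle of rank $3$ over $Y\times(T^*)^3$.

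For $n=2$, the equation $\Phi(z_2)=0$ determines $\beta$ by \eqref{eNormal}. So $\cF_2\approx Y\times(T^*)^3\times\PP^5$.
\end{proof}

For more points we use that \eqref{eNormal} is affine linear in half of the parameters. The $Z_i$ and $\ell_i$ form bundles $Z$ and $\ell$ on a triple cover of $Y$. By Lemma \ref{lWeight}, $Z^*\otimes\ell^*\otimes\det T^*$ is isomorphic to $T^*$ on this cover, and the direct image of $R\otimes\det T$ on $Y$ is equivariantly trivial. Consequently
\[
\cA\simeq Y\times(T^*\otimes\CC^9).
\]
We write $A=(\alpha,\alpha')$ with $\alpha,\alpha'\in\CC^9$, using the standard basis of $T^*$. For the corresponding bases of the $Z_i$, the vectors $\alpha$ and $\alpha'$ are the triples $(\alpha_i)$ and $(\alpha_i')$ of \eqref{eNormal}. For fixed $y$, $\alpha'$ and $z_j$, the conditions $\Phi(z_j)=0$ are $3(n-1)$ affine linear equations in the $12$ unknowns $(\alpha,\beta)$.

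\begin{lemma}\label{lRank}
For $n\le4$ these equations have rank $3(n-1)$ at a general point of $\widehat\cF_n$, and at all its translates under $N$.
\end{lemma}
\begin{proof}
The group $N$ permutes the spaces on which $y,\alpha',z_j$ are constant, and it preserves the equations. So it preserves the rank. It suffices to find three points $(\xi_j,\tau_j)$, $j=1,2,3$, on a general surface for which the rank is $9$. Put $\rho_i=\kappa_i(\sigma_i'+\alpha_i')$. The linear part of the equations is
\[
(\dot\alpha,\dot\beta)\longmapsto\Bigl(\dot\beta+\sum_i\frac{\dot\alpha_i\times\rho_i(\xi_j)}{\tau_j-t_i}\Bigr)_{j=1,2,3}.
\]
Replace $\dot\alpha_i$ by $(\tau_i-t_i)\dot\alpha_i$, and let the $j$-th point tend to a point $(\xi_j,t_j)$ of the $j$-th trigonal curve. The limit map is
\[
(\dot\alpha,\dot\beta)\longmapsto\bigl(\dot\beta+\dot\alpha_j\times\rho_j(\xi_j)\bigr)_{j=1,2,3}.
\]
The image of $\dot\alpha_j\mapsto\dot\alpha_j\times\rho_j(\xi_j)$ is the annihilator of $\rho_j(\xi_j)$. So the limit map is surjective as soon as the three vectors $\rho_j(\xi_j)\in R$ are independent. This can be arranged: $\rho_j$ is a nonzero linear syzygy of the $j$-th curve, so by (E) its values on that curve span $R$.
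\end{proof}

\begin{proposition}\label{pThreeFour}
The spaces $\cF_3$ and $\cF_4$ are rational.
\end{proposition}
\begin{proof}
A general $N$-orbit in $\widehat\cF_n$ contains exactly one point for which $z_2$ and $z_3$ lie on the line $\xi=0$. These points form an irreducible variety $X$, and $\cF_n\approx X/\GL(T)$. Fix a general point $p\in X$.

At $p$ the vectors $\alpha,\alpha'$ are independent. Otherwise $\alpha_i\times\alpha_i'=0$ for all $i$, and $\Phi(z_2)=0$ forces $\beta=0$. The line $\xi=0$ would then lie on the surface, which is impossible since a K3 surface is not uniruled.

By Lemma \ref{lRank} the homogeneous equations at $p$ have a solution space of dimension at least $3$. It projects injectively onto a subspace $K\subset\CC^9$ of vectors $\dot\alpha$. Choose a linear map $v\colon\CC^9\to\CC^2$ which is surjective on $K$ and sends the vectors $\alpha,\alpha'$ of $p$ to $(1,0)$ and $(0,1)$. The subvariety
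\[
X_v=\{v(\alpha)=(1,0),\ v(\alpha')=(0,1)\}\subset X
\]
meets a general $\GL(T)$-orbit exactly once, so it is irreducible and birational to $\cF_n$.

Consider the rational variety that parametrizes $y\in Y$, a vector $\alpha'$ with $v(\alpha')=(0,1)$, points $z_2,z_3\in\PP(\Lambda_y^*)$ and, if $n=4$, a point $z_4\in\PP^5$. Over it, $X_v$ is defined near $p$ by $\Phi(z_j)=0$ and $v(\alpha)=(1,0)$. These are $3(n-1)+2$ affine linear equations in $(\alpha,\beta)$, and they are independent at $p$. Hence $X_v$ is birational to an affine bundle over a rational variety.
\end{proof}

\section{Rationality for five, six and seven points}

\begin{proposition}\label{pMiddle}
The spaces $\cF_5$, $\cF_6$ and $\cF_7$ are rational.
\end{proposition}
\begin{proof}
Apply Corollary \ref{cMult} to $\bm=(2,2,2,1,1)$, $(3,1^5)$ and $(2,2,1^5)$, all of which have $c(\bm)=11$. A node is determined by its two preimages in the normalization. An ordinary triple point is determined by its preimages $p_i$ and the kernel line of $\bigoplus T_{p_i}\to T_xS$. Writing $\mathfrak S_k$ for the symmetric group, we obtain
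\[
\cF_5\approx\cM_{8,8}/\mathfrak S_2^3,\qquad
\cF_6\approx(\cM_{8,8}/\mathfrak S_3)\times\PP^2,\qquad
\cF_7\approx\cM_{9,9}/\mathfrak S_2^2 .
\]
We now use (D).

In genus $8$ there are eight planes in $\CC^6$. Fix two that are not permuted, $V_1$ and $V_2$, and put $V_3=\CC^6/(V_1\oplus V_2)$. The other six planes are complements of $V_1\oplus V_2$, that is, points of an affine space under $V=\Hom(V_3,V_1\oplus V_2)$. The stabilizer of $V_1,V_2$ acts by affine transformations, and its unipotent radical is the group of translations. The six points come in blocks of sizes $2,2,2$ or $3,1,1,1$. A block of size $k$ is given by its barycentre and an element of $V\otimes\mathrm{St}_k$, where $\mathrm{St}_k$ is the standard representation of $\mathfrak S_k$.

Move the first barycentre to the origin, and use the second to identify $V_1=V_2=V_3$. The remaining group is $\PGL_2$, and $V$ is the space of pairs of $2\times 2$ matrices. On the third barycentre the action is generically free with rational quotient. By the no-name lemma we may replace $V$ by the trivial module $\CC^8$ in all other factors. Finally $(\CC^8\otimes\mathrm{St}_k)/\mathfrak S_k$ is rational, by the no-name lemma and the rationality of $\mathrm{St}_k/\mathfrak S_k$.

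In genus $9$ there are nine Lagrangian subspaces, five of which are not permuted. Fixing three of these five reduces the group to $\mathrm{SO}_3$ and turns the other six into symmetric $3\times3$ matrices. On the two unpermuted matrices $B,B'$ the action is generically free with rational quotient. To see this, diagonalize $B$, which leaves sign changes and permutations. The invariants of the sign changes are generated by the three triples
\[
(B_{ii},\ B'_{ii},\ B'_{ij}B'_{ik}/B'_{jk}),\qquad\{i,j,k\}=\{1,2,3\},
\]
so the quotient is $\Sym^3\mathbb A^3$. By the no-name lemma the two unordered pairs contribute two factors $\Sym^2\mathbb A^6$.
\end{proof}

\section{Rationality for eight points, and the classification}

We can now state the main result.

\begin{theorem}\label{tMain}
For $1\le n\le 8$ the moduli spaces $\cF_{11,n}$ and $\cM_{11,n}$ are rational. For $n\ge9$ neither of them is unirational.
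\end{theorem}

The case $n=8$ needs three lemmas. For the first, compare \cite{SA}.

\begin{lemma}\label{lUnique}
Let $C,C'\subset\PP^9$ be smooth canonical curves of genus $10$, with $C$ general. If they meet a hyperplane in the same scheme, then a projective transformation fixing the hyperplane pointwise maps $C$ to $C'$.
\end{lemma}
\begin{proof}
Let $t=0$ be the hyperplane. With the notation of (F), put $B=A/tA$ and $J=I/tI$. The ideal $J$ is generated by $28$ quadrics in $9$ variables. The sequence $0\to A(-1)\to A\to B\to0$ and (F) show that $\Hom(I,A)_{-1}\to\Hom(J,B)_{-1}$ is surjective. So $\Hom(J,B)_{-1}$ is spanned by the derivatives $\partial_v$, $v\in\CC^9$, and one further element $\delta$, the class of $\partial/\partial t$.

We claim that $\Hom(J,B)_{-2}=0$. Let $b$ be a nonzero element. The pairs $(v,l)$, with $l$ a linear form and $\partial_v=lb$, form a space of dimension at least $18-10=8$, which projects injectively to the vectors $v$. The $27$-dimensional space of quadrics in $\ker b$ is killed by all these $\partial_v$. This is absurd.

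The ideals of $C$, of $C'$ and of the cone over the hyperplane section are flat deformations of $J$ with parameter $t$. If two such deformations agree modulo $t^k$, their difference modulo $t^{k+1}$ is an element of $\Hom(J,B)_{-k}$. By the claim, if they agree modulo $t^2$, they contain the same quadrics and hence coincide. To first order $C$ differs from the cone by $\delta$, and $C'$ by some $\lambda\delta+\partial_v$. Translating the variables by a multiple of $tv$ removes $\partial_v$. Then $\lambda\ne0$, since $C'$ is not a cone, and after rescaling $t$ the two curves coincide.
\end{proof}

Let $\cC$ be the variety of unordered decompositions of $\CC^9$ into orthogonal non-isotropic lines. It is irreducible of dimension $36$, and $\mathrm O_9$ acts on it. Put
\[
\Delta=\{\pm1\}^9\ \subset\ G=\mathrm O_2\times\{\pm1\}^7\ \subset\ \mathrm O_9 .
\]

\begin{lemma}\label{lEight}
We have $\cF_8\approx\cC/G$.
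\end{lemma}
\begin{proof}
Let $(C,p_1,\dots,p_9)\in\cM_{10,9}$ be general. Let $\omega$ be the differential vanishing at the $p_i$, let $p_1',\dots,p_9'$ be its other zeros, and put $L=H^0(\omega_C)/\omega$. Define $v_i,r_k\in L^*$, up to sign, by
\[
v_i(\eta)^2=\Res_{p_i}(\eta^2/\omega),\qquad r_k(\eta)^2=-\Res_{p_k'}(\eta^2/\omega).
\]
The $v_i$ are a basis of $L^*$, and $\sum v_i^2=\sum r_k^2$ by the residue theorem. So in the coordinates given by the $v_i$, the $r_k$ are an orthonormal basis of $\CC^9$. This defines a rational map $\cM_{10,9}\dashrightarrow\cC/\Delta$. The image point determines the hyperplane section $\omega=0$ with its nine labelled points. By Lemma \ref{lUnique} the map is generically injective, and both sides have dimension $36$. So it is birational.

Let $\Delta'\subset G$ be generated by $\Delta$ and the transposition of the first two coordinates. Corollary \ref{cMult} with $\bm=(2,1^7)$ gives
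\[
\cF_8\times\PP^1\approx\cM_{10,9}/\mathfrak S_2\approx\cC/\Delta'.
\]
Here $\PP^1$ is the pencil $\langle s_0,s_1\rangle$ of sections of $H$ singular at $x_1$ and vanishing at $x_2,\dots,x_8$. The points $p_1,p_2$ lie over the node.

We claim that the composite map to $\cC/G$ is constant on this pencil. Let $\Omega$ be a holomorphic $2$-form on $S$. On the normalization of $s_0=0$ the holomorphic differentials are $\eta=\Res(h\Omega/s_0)$ with $h\in H^0(\mathcal I_{x_1}(H))$, and $\omega$ corresponds to $h=s_1$. Therefore
\[
L=H^0(\mathcal I_{x_1}(H))/\langle s_0,s_1\rangle
\]
does not depend on the member of the pencil. Neither do the sixteen points $p_3,\dots,p_9,p_1',\dots,p_9'$, which are the base points other than $x_1$. At each of them the residue of $\eta^2/\omega$ is the value of $h^2\Omega/(ds_0\wedge ds_1)$, up to a universal sign. A change of basis of the pencil multiplies all these values by the same constant. So $v_3,\dots,v_9$ and the $r_k$ are fixed up to signs and a common scalar. The vectors $v_1,v_2$ complete $v_3,\dots,v_9$ to an orthonormal basis for the form in which the $r_k$ are orthonormal. They can only change by $\mathrm O_2$, which proves the claim.

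We obtain a dominant map $\cF_8\dashrightarrow\cC/G$. It is generically finite, because $\dim\cC/G\ge35=\dim\cF_8$. Since $G=\mathrm{SO}_2\cdot\Delta'$, the general fibre of $\cC/\Delta'\dashrightarrow\cC/G$ is irreducible. So the degree is one.
\end{proof}

The next argument is an equivariant form of Chevalley's proof that the variety of maximal tori is rational.

\begin{lemma}\label{lCartan}
The quotient $\cC/G$ is rational.
\end{lemma}
\begin{proof}
A point of $\cC$, given by an orthonormal basis $r_k$, defines the $9$-dimensional space $\mathfrak c$ of symmetric matrices $X=\sum\lambda_kr_kr_k^{\mathrm t}$. Consider the $G$-equivariant linear map
\[
\mu(X)=(X_{11}-X_{22},\ X_{12},\ X_{33},\dots,X_{99}).
\]
It is bijective on a general $\mathfrak c$. To check this, let $r_4,\dots,r_9$ be coordinate vectors and $r_1,r_2,r_3$ a general orthonormal basis of $\CC^3$. If $\mu(X)=0$, then $\lambda_k=0$ for $k\ge4$. Moreover $\sum_{k\le3}(\lambda_k-X_{11})\bar r_k\bar r_k^{\mathrm t}=0$, where $\bar r_k$ is the projection of $r_k$ to $\CC^2$. The three squares are independent, so $\lambda_1=\lambda_2=\lambda_3=X_{11}$. This common value is $X_{33}=0$.

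For general $\mathfrak c$, the nine points $[\bar r_k]\in\PP^1$ are general. The coefficients of a combination of the equations $X_{11}=X_{22}$ and $X_{12}=0$ in the $\lambda_k$ are the values of a binary quadratic form at the $\bar r_k$. At most two of them vanish, so these equations do not imply any equation $\lambda_k=\lambda_l$.

It follows that, for a fixed general $a\in\CC^7$, a general $\mathfrak c$ contains a unique $X$ with $\mu(X)=(0,0,a)$, and this $X$ has distinct eigenvalues. It therefore determines $\mathfrak c$. We get a $G$-equivariant generically injective map from $\cC$ to the affine space $\mu^{-1}(0,0,a)$ of dimension $36$, hence a birational map.

With origin $\mathrm{diag}(0,0,a)$ this affine space is a representation of $G$. Normalize the line spanned by $(X_{13},X_{23})$ to be the first axis of $\CC^2$. This reduces $G$ to the finite abelian group $\Delta$, acting on the linear subspace $X_{23}=0$. The quotient is rational by (A).
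\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
We go through the possible values of $n$.
\begin{enumerate}
\item For $1\le n\le7$, the space $\cF_{11,n}$ is rational by Propositions \ref{pOneTwo}, \ref{pThreeFour} and \ref{pMiddle}.
\item For $n=8$, it is rational by Lemmas \ref{lEight} and \ref{lCartan}.
\item For $1\le n\le8$, Corollary \ref{cMult} then shows that $\cM_{11,n}\approx\cF_{11,n}\times\PP^{11-n}$ is rational.
\item For $n\ge9$, both spaces dominate $\cF_{11,9}$, which has non-negative Kodaira dimension by \cite[Theorem 0.5]{Ba}. So they are not unirational.\qedhere
\end{enumerate}
\end{proof}

\end{document}
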